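# The exact quantization condition for equivariant Chern–Simons bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreiro Pérez proved that an integral characteristic class of degree $n+2$ determines an $\mathrm{Aut}^+P$-equivariant differential character, and hence a Chern–Simons bundle, on the space of connections of every principal bundle $P$ over a closed oriented manifold of even dimension $n$. We replace his integrality hypothesis by a necessary and sufficient condition. We allow every Lie group, every even $n$, and every polynomial in the gauge and Riemannian curvatures. The admissible polynomials are generated by those with integer values on closed oriented manifolds, one quarter of the signature class, and quarters of twisted signature classes corrected by the Euler class. For pure gauge polynomials, the original hypothesis is necessary when $n\le 4$. For each even $n\ge 6$ we construct a compact Lie group for which it is not.

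## 1. Introduction

### 1.1. The problem

Throughout, $G$ is a Lie group and
$$n=2m\ge 2,\qquad r=m+1,\qquad H=G\times SO(n).$$
Write $I^k(G)$ for the real invariant polynomials of degree $k$ on the Lie algebra of $G$. Write $I^k_{\mathbb Z}(G)$ for those whose Chern–Weil class comes from $H^{2k}(BG;\mathbb Z)$, or equivalently takes integer values on $H_{2k}(BG;\mathbb Z)$.

Let $P\to M$ be a principal $G$-bundle over a closed oriented $n$-manifold. Let $\mathcal G=\mathrm{Aut}^+P$ be its group of automorphisms preserving the orientation of $M$. This group acts on the convex set
$$\mathcal X=\mathcal A_P\times\mathcal M_M$$
of pairs $x=(A,g)$ of a connection and a Riemannian metric. We use the sign conventions of [FP]. In particular, the fundamental vector field of $X\in\mathrm{aut}\,P$ generates $\exp(-tX)$.

Let $\mathbb P\to\mathcal X\times M$ be the principal $H$-bundle whose fibre at $(A,g,z)$ is the product of $P_z$ with the oriented $g$-orthonormal frames of $T_zM$. It has a $\mathcal G$-invariant connection $\mathbb A$, with curvature $\mathbb F$. On $P$ this is the tautological connection. On $TM$ it is the Levi-Civita connection along $M$, and $d+\frac12g^{-1}dg$ along $\mathcal X$.

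Let $\mathbb P_x$, $C_x$, $F_x$ and $v_x(X)$ be the restrictions of $\mathbb P$, $\mathbb A$, $\mathbb F$ and $\mathbb A(X_{\mathbb P})$ to $\{x\}\times M$. Each $p\in I^r(H)$ gives a closed equivariant $2$-form $\varpi^p_P=\omega+\mu$ on $\mathcal X$, where
$$\omega=\int_Mp(\mathbb F),\qquad \mu_X(x)=-r\int_Mp\big(v_x(X),F_x,\dots,F_x\big).\tag{1}$$

For $p\in I^r(G)$, this is the pull-back of the form on $\mathcal A_P$ studied in [FP]. For a polynomial in the Pontryagin classes, it is the pull-back of the form on $\mathcal M_M$ studied there. (The term $\frac12g^{-1}dg$ is absent in [FP]. Its transgression is $r\int_Mp(\frac12g^{-1}dg,F_x,\dots,F_x)$, which vanishes because Pontryagin polynomials are invariant under $B\mapsto-B^T$.)

A **prequantization** of $\varpi^p_P$, or Chern–Simons bundle, is a principal $U(1)$-bundle $\mathcal U\to\mathcal X$ with a smooth lift of the $\mathcal G$-action and an invariant connection $\Theta$ such that
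$$\tfrac{i}{2\pi}d\Theta=\omega,\qquad -\tfrac{i}{2\pi}\Theta(X_{\mathcal U})=\mu_X .$$
We determine the polynomials $p$ for which a prequantization exists for every $P$.

### 1.2. Previous results

The construction over surfaces goes back to Ramadas–Singer–Weitsman [RSW]. The main theorem of Ferreiro Pérez [FP], building on [FP0], is the following.

> Let $G$ have finitely many components, and let $p\in I^r_{\mathbb Z}(G)$ have integral lift $\Upsilon$. The Cheeger–Simons invariant of mapping tori associated with $(p,\Upsilon)$ is an $\mathrm{Aut}^+P$-equivariant differential character on $\mathcal A_P$ with equivariant curvature $\varpi^p_P$.

A larger supply of Chern–Simons invariants comes from invertible field theories, as developed by Freed–Hopkins [FH] and Yamashita–Yonekura [YY]. For oriented theories, it suffices that the polynomial have integer values on all closed oriented $(n+2)$-manifolds. This is the group $\Lambda_{\rm bord}$ below. Freed [F] also uses Madsen–Tillmann spectra, and points out the fourth root of the signature determinant line when $n=2$.

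Several cases of the underlying topological problem are known. For trivial $G$, see Alexander–Kahn [AK], Galatius–Randal-Williams [GR1] and Krannich–Reinhold [KR]. For $n=2$ and $G=U(1)$, see Ebert–Randal-Williams [ER]. Saito–Tachikawa–Zhang [STZ] recently used Thom's non-realizable cycle to exhibit a torsion class of a finite group whose Dijkgraaf–Witten action vanishes on all manifolds.

### 1.3. New results

Let $\mathsf p_i$, $\mathsf e$ and $\mathsf L=1+\mathsf p_1/3+\cdots$ denote the Pontryagin, Euler and total Hirzebruch polynomials of $SO(n)$. Brackets $[\ \cdot\ ]_r$ denote the part of polynomial degree $r$, that is, of cohomological degree $n+2$.

Call a polynomial **stable** if it lies in $I^*(G)\otimes\mathbb R[\mathsf p_1,\dots,\mathsf p_m]$. Every $p\in I^r(H)$ has a unique expression
$$p=p_{\rm st}+\mathsf e\,c,\qquad p_{\rm st}\text{ stable},\quad c\in I^1(G).\tag{2}$$
A stable $q$ of degree $r$ has a characteristic number $q[W]$ on every closed oriented $(n+2)$-manifold $W$ with a $G$-bundle. Let $\Lambda_{\rm bord}$ be the group of those $q$ for which all these numbers are integers. For $u\in I^1(G)$, put
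$$s_u=\tfrac14\big[(\exp(2u)-1)\,\mathsf L\big]_r+\tfrac12\,\mathsf e\,u .$$

A **$\theta$-manifold** of dimension $d\ge n$ is a compact manifold $Y$ with a principal $H$-bundle and a homotopy class of stable isomorphisms $TY\cong\mathbb R^{d-n}\oplus V$. Here $V$ is the associated oriented $n$-plane bundle. This structure orients $Y$ and passes to $\partial Y$. It is **geometric** if the $H$-bundle has a connection. Let $\Omega^\theta_d$ be the bordism group of closed $\theta$-manifolds. Every $p\in I^r(H)$ defines a characteristic number $p[W]$ on $\Omega^\theta_{n+2}$.

A **level over $p$** is an $\mathbb R/\mathbb Z$-valued isomorphism invariant $h$ of closed geometric $\theta$-manifolds of dimension $n+1$, additive under disjoint union, such that
$$h(\partial W)=\int_Wp(F)\pmod{\mathbb Z}\tag{3}$$
for every geometric $\theta$-manifold $W$ of dimension $n+2$. This definition adapts those of [CS] and [YY].

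**Theorem A.** *Let $G$ be any Lie group and $n\geq 2$ any even integer. For $p\in I^r(H)$ the following are equivalent.*

*(a) The form $\varpi^p_P$ has a prequantization for every principal $G$-bundle $P$ over every closed oriented $n$-manifold.*

*(b) There are $q\in\Lambda_{\rm bord}$, $j\in\mathbb Z$ and $u\in I^1_{\mathbb Z}(G)$ such that*
$$p=q+\tfrac j4[\mathsf L]_r+s_u .$$

*(c) $p[W]\in\mathbb Z$ for every closed $\theta$-manifold $W$ of dimension $n+2$.*

*If these conditions hold, levels over $p$ exist. For each level $h$ and every $P$, evaluation on mapping tori,*
$$\Xi^h_P(\phi,\gamma)=h\big(T(\phi,\gamma)\big),$$
*is an $\mathrm{Aut}^+P$-equivariant differential character with equivariant curvature $\varpi^p_P$. It is the equivariant holonomy of a prequantization.*

The Cheeger–Simons invariant of $(p,\Upsilon)$ is a level, and for this level $\Xi^h_P$ is the character of [FP]. Thus Theorem A contains the main theorem of [FP]. Write $\Lambda$ for the group of polynomials in Theorem A.

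In the pure gauge setting of [FP] we obtain the following.

**Theorem B.**

1. *Let $p\in I^r(G)$. A prequantization of $\varpi^p_P$ over $\mathcal A_P$ exists for every $P$ if and only if $p\in\Lambda_{\rm bord}$.*
2. *This is equivalent to $p\in I^r_{\mathbb Z}(G)$ if $n\le4$. The same holds for all $n$ if $G$ has finitely many components and $H_*(BG;\mathbb Z)$ has no odd torsion.*
3. *For every even $n\ge6$ there are a compact Lie group $G$ and a polynomial $p\in I^r(G)\setminus I^r_{\mathbb Z}(G)$ such that $\varpi^p_P$ has a prequantization over $\mathcal A_P$ for every $P$.*

Finally, a single bundle detects both the quantization condition and the level.

**Theorem C.** *Suppose that $G$ has finitely many components. For $p\in\Lambda$, the levels over $p$ form a torsor under the finite group $\mathrm{Hom}(\Omega^\theta_{n+1},\mathbb R/\mathbb Z)$. There is a bundle $P_0\to M_0$, depending only on $G$ and $n$, with the following properties.*

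1. *The form $\varpi^p_{P_0}$ has a prequantization if and only if $p\in\Lambda$.*
2. *Distinct levels over $p$ give non-isomorphic prequantizations of $\varpi^p_{P_0}$.*
3. *If $G$ is connected and $n\ge6$, every prequantization of $\varpi^p_{P_0}$ comes from a level.*

To my knowledge, the new results are the necessary and sufficient condition for general $(G,n)$, its explicit form (b), the compact groups of Theorem B(3), and the classification in Theorem C. The construction in Section 2 follows the methods of [FP] and [YY]. The deep external input is the theorem of Galatius and Randal-Williams recalled in Section 4.

**Examples.** The following are read off from (b), using products of complex projective spaces as bordism generators.

- For $G=1$ and $n=2$, we get $\Lambda=\mathbb Z\,\mathsf p_1/12$. This is the classical level of the Hodge line bundle.
- For $G=1$ and $n=6$, the numbers $(\mathsf p_1^2,\mathsf p_2)$ of $\mathbb{CP}^4$ and $\mathbb{CP}^2\times\mathbb{CP}^2$ are $(25,10)$ and $(18,9)$. Hence
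$$\Lambda=\mathbb Z\,\frac{\mathsf p_1^2-2\mathsf p_2}{5}\ \oplus\ \mathbb Z\,\frac{7\mathsf p_2-\mathsf p_1^2}{180}.$$
The polynomials covered by [FP] have index $180$ in $\Lambda$, and $\Lambda_{\rm bord}$ has index $4$.
- For $G=U(1)$ and $n=4$, with $u=c_1$, a basis of $\Lambda$ is
$$u^3,\qquad \frac{u\mathsf p_1-u^3}{3},\qquad \frac{2u^3+u\mathsf p_1+3u\mathsf e}{6}.$$

## 2. Construction of the characters

For connections $C_0,C_1$ on the same bundle, write
$$Tp(C_1,C_0)=r\int_0^1p(C_1-C_0,F_t,\dots,F_t)\,dt,$$
where $F_t$ is the curvature of $(1-t)C_0+tC_1$. Then $dTp(C_1,C_0)=p(F_1)-p(F_0)$.

Write $-Y$ for the opposite $\theta$-manifold, so that $\partial([0,1]\times Y)=Y\sqcup-Y$ for closed $Y$.

**Lemma 2.1.** *Levels over $p$ exist if and only if (c) holds. In that case they form a torsor under $\mathrm{Hom}(\Omega^\theta_{n+1},\mathbb R/\mathbb Z)$.*

*Proof.* Applying (3) to a closed $W$ gives (c).

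Conversely, assume (c). For a boundary $Y=\partial W$, put $h_0(Y)=\int_Wp(F)$ modulo $\mathbb Z$. By transgression and Stokes' theorem, this integral does not change if we alter the connection while keeping its restriction to $Y$. We may therefore take it to be a product on a collar. Two fillings $W,W'$ then glue to a closed geometric $\theta$-manifold $W\cup_Y-W'$. So $h_0$ is well defined by (c), and it is additive.

The isomorphism classes of closed geometric $\theta$-manifolds of dimension $n+1$ form the free commutative monoid on the connected ones. Thus $h_0$ extends to the subgroup generated by boundaries in the corresponding free abelian group. Since $\mathbb R/\mathbb Z$ is divisible, it extends to the whole group. Any such extension is a level.

Two levels differ by an additive function vanishing on boundaries, which is the same thing as a homomorphism on $\Omega^\theta_{n+1}$. ∎

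Applying (3) to cylinders gives $h(-Y)=-h(Y)$ and
$$h(Y,C_1)-h(Y,C_0)=\int_YTp(C_1,C_0).\tag{4}$$

For $\phi\in\mathcal G$, let $\mathcal C^\phi$ be the set of piecewise smooth paths $\gamma:[0,1]\to\mathcal X$ with $\gamma(1)=\phi\gamma(0)$. Following [FP], an **equivariant differential character** with curvature $\omega+\mu$ is a function $\Xi(\phi,\gamma)\in\mathbb R/\mathbb Z$, defined for $\gamma\in\mathcal C^\phi$, such that:

- (i) $\Xi(\phi'\phi,\gamma*\gamma')=\Xi(\phi,\gamma)+\Xi(\phi',\gamma')$ whenever $\gamma'(0)=\gamma(1)$;
- (ii) $\Xi(\phi,\overleftarrow\zeta*\gamma*\phi\zeta)=\Xi(\phi,\gamma)$ for every path $\zeta$ starting at $\gamma(0)$;
- (iii) $\Xi(1,\gamma)=\int_\nu\omega$ whenever the loop $\gamma$ bounds the $2$-chain $\nu$;
- (iv) $\Xi(\exp X,\ t\mapsto\exp(tX)x)=\mu_X(x)$.

**Mapping tori.** Given $\gamma\in\mathcal C^\phi$, choose a smooth nondecreasing $\sigma:[0,1]\to[0,1]$ that fixes $0$, $1$ and the break points of $\gamma$, and is constant near each of them. Pull $(\mathbb P,\mathbb A)$ back to $[0,1]\times M$ along $\gamma\circ\sigma$, and glue $(0,y)$ to $(1,\phi y)$.

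The result is an $H$-bundle with connection over a manifold that fibres over $S^1$, and $V$ is the vertical tangent bundle. Give $S^1$ the stable framing that extends over the disc. This defines a geometric $\theta$-manifold $T(\phi,\gamma)$.

**Proposition 2.2.** *For a level $h$ over $p$, the function $\Xi(\phi,\gamma)=h(T(\phi,\gamma))$ is an equivariant differential character with curvature $\varpi^p_P$. It is the equivariant holonomy of a prequantization. If $p\in I^r(G)$, this prequantization is pulled back from one over $\mathcal A_P$.*

*Proof.* Let $\Gamma(s,t)=\gamma_s(t)$ be a smooth homotopy in $\mathcal C^\phi$ that is independent of $t$ near $t=0$ and $t=1$. Pulling back along $\Gamma$ and gluing by $\phi$ gives a bordism between the two mapping tori. By (1) and (3),
$$\Xi(\phi,\gamma_1)-\Xi(\phi,\gamma_0)=\int_{[0,1]^2}\Gamma^*\omega.\tag{5}$$
The right side vanishes if $\Gamma$ has rank at most one. Interpolating linearly between parametrizations shows that $\Xi$ is independent of $\sigma$ and invariant under reparametrization of smooth paths. Shrinking $\zeta$ along itself proves (ii).

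For (iii), choose a primitive $\lambda$ of $\omega$ on the convex set $\mathcal X$. The mapping torus of a constant loop bounds $D^2\times M$ with the connection pulled back from $M$, so it has $h=0$. Contracting a loop $\gamma$ and using (5) gives $\Xi(1,\gamma)=\int_\gamma\lambda$. Stokes' theorem now gives (iii).

For (i), put $x'=\gamma(1)=\gamma'(0)$. The mapping tori $T(\phi,\gamma)$ and $T(\phi',\gamma')$ share the fibre $(\mathbb P_{x'},C_{x'})$. Together they form a family over $S^1\vee S^1$, which is a product near the wedge point.

Pull this family back along a map from a planar pair of pants to $S^1\vee S^1$. Choose the map to be smooth off the preimage of the wedge point. Choose it also so that the inner boundary circles traverse the two loops, and the outer circle traverses their concatenation. The planar framing makes the total space a geometric $\theta$-manifold with boundary
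$$T(\phi'\phi,\gamma*\gamma')\ \sqcup\ -T(\phi,\gamma)\ \sqcup\ -T(\phi',\gamma').$$
The boundary framings are the required ones, because each of the three circles bounds a disc in the plane. The connection is locally pulled back from a manifold of dimension at most $n+1$. Hence $p(F)=0$, and (i) follows from (3).

For (iv), the map $(t,y)\mapsto(t,\exp(\sigma(t)X)y)$ identifies $S^1\times\mathbb P_x\to S^1\times M$ with the mapping torus as a $\theta$-manifold. By invariance of $\mathbb A$, the connection becomes $C_x-v_x(X)\,d\sigma$. Since $h(S^1\times M,C_x)=0$, formula (4) gives
$$\Xi=-r\int_{S^1\times M}d\sigma\wedge p\big(v_x(X),F_x,\dots,F_x\big)=\mu_X(x).$$

It remains to construct the bundle. As in [FP], put
$$\alpha_\phi(x)=\int_\gamma\lambda-\Xi(\phi,\gamma),$$
where $\gamma$ is any path from $x$ to $\phi x$. This is independent of $\gamma$ by (5).

To see that $\alpha$ is smooth, let $(\phi_b,x_b)$ depend smoothly on $b$ in a ball, and use straight paths. The mapping tori form a smooth bundle over the ball. After trivializing it, we have a fixed $\theta$-manifold with a connection depending smoothly on $b$. Smoothness then follows from (4).

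Property (i) gives $\alpha_{\phi'\phi}(x)=\alpha_\phi(x)+\alpha_{\phi'}(\phi x)$, and property (ii) gives $d\alpha_\phi=\phi^*\lambda-\lambda$. Therefore
$$\phi\cdot(x,z)=\big(\phi x,\ z\,e^{2\pi i\alpha_\phi(x)}\big)$$
is a smooth action on $\mathcal X\times U(1)$ that preserves $\Theta=z^{-1}dz-2\pi i\lambda$. The curvature is $\omega$. Differentiating (iv) shows that the moment is $\mu$. The equivariant holonomy is $\int_\gamma\lambda-\alpha_\phi(x)=\Xi(\phi,\gamma)$.

If $p\in I^r(G)$, choose $\lambda$ pulled back from $\mathcal A_P$. Then $d\alpha_\phi=\phi^*\lambda-\lambda$ shows that $\alpha_\phi$ does not depend on the metric, so everything descends to $\mathcal A_P$. ∎

## 3. The obstruction from families over surfaces

A **family with fibre $P\to M$** is a smooth bundle $\pi:E\to\Sigma$ with oriented fibres, together with a $G$-bundle $Q\to E$ that is fibrewise isomorphic to $P\to M$. If $\Sigma$ is a closed oriented surface, put
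$$p[E]=\langle p(Q,T_\pi E),[E]\rangle ,$$
where $T_\pi E$ is the vertical tangent bundle.

**Proposition 3.1.** *If $\varpi^p_P$ has a prequantization $(\mathcal U,\Theta)$, then $p[E]\in\mathbb Z$ for every family with fibre $P\to M$ over a closed oriented surface.*

*Proof.* Choose a connection on $Q$ and a metric on $T_\pi E$, and let $R\to E$ be the resulting $H$-bundle. Trivialize the family over a finite open cover $\{U_k\}$ of $\Sigma$. This gives smooth maps
$$x_k:U_k\to\mathcal X,\qquad g_{lk}:U_k\cap U_l\to\mathcal G,\qquad x_l=g_{lk}x_k .$$

The bundle $R$ is obtained by gluing the bundles $(x_k\times\mathrm{id})^*\mathbb P$ by the $g_{lk}$. The same transition functions glue the bundles $x_k^*\mathcal U$ to a circle bundle $\mathcal L\to\Sigma$.

Let $\mathbb A_k$ and $\Theta_k$ be the pulled-back local connections, and put $\xi_{kl}=g_{lk}^{-1}dg_{lk}$. Invariance of $\mathbb A$ and $\Theta$ gives, in the $k$-th trivialization,
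$$\mathbb A_l=\mathbb A_k-v_{x_k}(\xi_{kl}),\qquad \Theta_l=\Theta_k-2\pi i\,\mu_{\xi_{kl}}(x_k).$$

Take a partition of unity $\{\rho_l\}$ and put $a_k=\sum_l\rho_l\xi_{kl}$. Over $U_k$, the global connections $C=\sum\rho_l\mathbb A_l$ on $R$ and $\overline\Theta=\sum\rho_l\Theta_l$ on $\mathcal L$ are
$$C=\mathbb A_k-v_{x_k}(a_k),\qquad\overline\Theta=\Theta_k-2\pi i\,\mu_{a_k}(x_k).$$

Since $a_k$ is a $1$-form along $U_k$, only the fibrewise curvature $F_{x_k}$ contributes to the fibre integral of $Tp(C,\mathbb A_k)$. By (1), that integral equals $\mu_{a_k}(x_k)$. Consequently
$$\int_Mp(F_C)=x_k^*\omega+d\big(\mu_{a_k}(x_k)\big)=\tfrac{i}{2\pi}d\overline\Theta .$$
Integrating over $\Sigma$ gives $p[E]=\langle c_1(\mathcal L),[\Sigma]\rangle\in\mathbb Z$. ∎

## 4. Realizing characteristic numbers by families

Let $Y$ be a connected based CW complex and $B=Y\times BSO(n)$. Let $MT_Y$ be the Thom spectrum of the negative of the universal $n$-plane bundle over $B$. By Pontryagin–Thom theory,
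$$\Omega^\theta_{n+k}=\pi_kMT_{BG}.$$

Consider compact oriented $n$-manifolds $N$ with $\partial N=S^{n-1}$ and a map $(N,\partial N)\to(Y,*)$, such that the resulting map $N\to B$ is $m$-connected. Let $\mathcal N$ be the classifying space for bundles of such objects with trivialized boundary. Connected sum with $S^m\times S^m$ in an added collar, using the constant map to $Y$, defines a self-map of $\mathcal N$.

We use the following special case of [GR2, Theorem 1.5 and Corollaries 1.8–1.9]. Part (1) holds in every positive even dimension, including $2$ and $4$.

**Theorem 4.1 (Galatius–Randal-Williams).**

1. *If $\mathcal N\ne\emptyset$, the Pontryagin–Thom map*
$$\operatorname{hocolim}(\mathcal N\to\mathcal N\to\cdots)\longrightarrow\Omega^\infty MT_Y$$
*is an isomorphism on integral homology.*
2. *Let $n\ge6$ and let $Y$ be simply connected. Let $M$ be a closed oriented $n$-manifold with a map to $Y$ such that $M\to B$ is $m$-connected. Suppose that $M$ contains seven disjoint copies of $(S^m\times S^m)\setminus\operatorname{int}D^n$ on which the map to $Y$ is constant. Consider the component containing $M$ of the classifying space for bundles of closed oriented $n$-manifolds with a map to $Y$. Its Pontryagin–Thom map to the corresponding component of $\Omega^\infty MT_Y$ is an isomorphism on $H_1$.*

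Capping off with $D^n$ turns a bundle classified by $\mathcal N$ into a bundle $\pi:E\to\Sigma$ of closed manifolds. Up to translation in $\Omega^\infty MT_Y$, the map in (1) is the parametrized Pontryagin–Thom map $\alpha_E$ of this bundle. We need two standard properties of that construction; compare [GR1, §§1.1 and 3].

- For $c\in H^{n+2}(B;\mathbb R)$, the Thom isomorphism and cohomology suspension give a translation-invariant class $\kappa_c\in H^2(\Omega^\infty MT_Y;\mathbb R)$. It satisfies $\alpha_E^*\kappa_c=\pi_!(c(E))$. Its value on the Hurewicz image of $[W]\in\pi_2MT_Y$ is $\langle c,[W]\rangle$.
- If $\Sigma=S^1$, the loop $\alpha_E$, translated to the base component, represents the bordism class $[E]\in\pi_1MT_Y$. Here $S^1$ has the bounding framing.

The next argument follows the realization method of [GR1].

**Proposition 4.2.**

1. *For every closed $\theta$-manifold $W$ of dimension $n+2$ there is a family $E$ over a closed oriented surface with $p[E]=p[W]$ for all $p\in I^r(H)$.*
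2. *If $G$ has finitely many components, all these families can be chosen with the same fibre $P_0\to M_0$. Moreover, $P_0$ can be chosen so that the mapping torus homomorphism*
$$\tau:(\pi_0\mathrm{Aut}^+P_0)^{\rm ab}\to\Omega^\theta_{n+1}$$
*is surjective.*
3. *If $G$ is connected and $n\ge6$, one can also arrange that $\tau$ is an isomorphism.*

*Proof.* For (1), let $Y$ be a finite connected subcomplex of a CW model of $BG$ through which the classifying map of $W$ factors. For (2) and (3), let $Y=BG$. In that case $Y$ has finite type, since the inclusion of a maximal compact subgroup in $G$ is a homotopy equivalence.

First we check that $\mathcal N\neq\emptyset$. Surgery below the middle dimension [K], starting from $S^n$, gives a closed $n$-manifold with an $m$-connected map to $Y\times BSO$ whose second component classifies the stable normal bundle. Inversion is a self-equivalence of $BSO$, and $BSO(n)\to BSO$ is $n$-connected. Hence the tangential map to $B$ is also $m$-connected. This remains true after removing a disc, since $n-1\ge m$.

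Choose a component $\mathcal N_0$ of $\mathcal N$, and let $\mathcal N_g$ be the component reached after $g$ stabilizations. By Theorem 4.1(1),
$$\operatorname{colim}_gH_*(\mathcal N_g;\mathbb Z)\cong H_*(\Omega^\infty_0MT_Y;\mathbb Z).\tag{6}$$

The Hurewicz image of $[W]$ therefore comes from some $H_2(\mathcal N_g;\mathbb Z)$. Represent a preimage by a map from a closed connected oriented surface. Cap off the resulting bundle and pull back the universal $G$-bundle; these data may be taken smooth. Evaluating the classes $\kappa_p$ gives $p[E]=p[W]$. This proves (1).

In (2), the groups $\pi_1MT_Y$ and $\pi_2MT_Y$ are finitely generated. By (6), for all large $g$ the image of $H_2(\mathcal N_g)$ contains the whole Hurewicz image of $\pi_2MT_Y$. Likewise, $H_1(\mathcal N_g)$ maps onto $H_1(\Omega_0^\infty MT_Y)=\pi_1MT_Y$. Fix such a $g\ge7$ and let $P_0\to M_0$ be the capped-off fibre. A family over $S^1$ with this fibre is the mapping torus of an automorphism of $P_0$. This proves (2).

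In (3), Theorem 4.1(2) applies to $M_0$. The component appearing there classifies families with fibre $P_0\to M_0$, so its fundamental group is $\pi_0\mathrm{Aut}^+P_0$. The induced map on $H_1$ is $\tau$. ∎

## 5. The explicit condition, and the proof of Theorem A

We set $\operatorname{sign}W=0$ if $\dim W$ is not divisible by $4$. For a closed oriented manifold of even dimension, Poincaré duality gives $\chi(W)\equiv\operatorname{sign}W\pmod2$.

We use two classical theorems.

- The total space of an oriented bundle of closed manifolds over a closed oriented surface has signature divisible by $4$ (Meyer [M]; see also [HKR]).
- A closed connected oriented manifold of even dimension at least $6$, with Euler characteristic zero and signature divisible by $4$, has two everywhere independent vector fields (Thomas, Frank and Atiyah; see [Th] and [AD]).

**Lemma 5.1.** *The image of $\Omega^\theta_{n+2}\to\Omega^{SO}_{n+2}(BG)$ consists exactly of the classes with signature divisible by $4$.*

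*Proof.* Let $W$ be a closed $\theta$-manifold, and choose $E$ as in Proposition 4.2(1). Since $T\Sigma$ is stably trivial, taking $p=[\mathsf L]_r$ gives $\operatorname{sign}W=\operatorname{sign}E$. This is divisible by $4$.

Conversely, let $W$ be a closed oriented $(n+2)$-manifold with a $G$-bundle and with $4\mid\operatorname{sign}W$. Since $BG$ is connected, we may assume that $W$ is connected.

Suppose $n\ge4$. The Euler characteristic of $W$ is even. Connected sum with $S^1\times S^{n+1}$ or $S^2\times S^n$, carrying the trivial bundle, changes it by $-2$ or $+2$ and preserves the bordism class. So we may assume $\chi(W)=0$. Two independent vector fields then give $TW\cong\mathbb R^2\oplus V$.

Suppose $n=2$. Every closed oriented $4$-manifold is spin$^c$, so $w_2(W)$ has an integral lift $e_0$. It satisfies $e_0^2\equiv\operatorname{sign}W\pmod8$, as does every characteristic vector of a unimodular form. On $W'=W\#(S^2\times S^2)$, put $e=e_0+2a+2kb$, where $a,b$ are the standard new generators. Then $e^2=e_0^2+8k$. Since $4\mid\operatorname{sign}W$, we can choose $k$ with $e^2=3\operatorname{sign}W$.

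Let $V$ be the oriented plane bundle with Euler class $e$. The stable bundle $TW'-V$ is spin and has vanishing first Pontryagin class. Stable spin bundles on a $4$-complex are classified by $p_1/2$, and $H^4(W';\mathbb Z)=\mathbb Z$ is torsion-free. So $TW'-V$ is stably trivial. ∎

**Lemma 5.2.** *Let $W$ be a closed oriented $(n+2)$-manifold and let $u\in H^2(W;\mathbb Z)$. Then*
$$\tfrac12\big\langle(\exp(2u)-1)\mathsf L(W),[W]\big\rangle$$
*is an integer, and it is congruent modulo $2$ to $\langle w_n(W)\,u,[W]\rangle$.*

*Proof.* Both expressions are homomorphisms on $\Omega^{SO}_{n+2}(\mathbb{CP}^\infty)$. The $\Omega_*^{SO}$-module $\Omega^{SO}_*(\mathbb{CP}^\infty)$ is free on the spaces $\mathbb{CP}^k$ with their hyperplane classes. So it suffices to take $W=N\times\mathbb{CP}^k$, with $u$ the hyperplane class and $\dim N$ even.

We have $\frac12(\exp(2u)-1)=\sum_{a\ge1}\tanh^au$. Since $\mathsf L(\mathbb{CP}^k)=(u/\tanh u)^{k+1}$,
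$$\big\langle\tanh^a u\cdot\mathsf L(\mathbb{CP}^k),[\mathbb{CP}^k]\big\rangle=\operatorname{sign}\mathbb{CP}^{k-a}\qquad(1\le a\le k),$$
and the left side vanishes for $a>k$. The first expression is therefore $\lceil k/2\rceil\operatorname{sign}N$.

Since $w(\mathbb{CP}^k)=(1+u)^{k+1}$, the second expression is $\binom{k+1}2\chi(N)$ modulo $2$. Finally, $\binom{k+1}2\equiv\lceil k/2\rceil$ and $\chi(N)\equiv\operatorname{sign}N$ modulo $2$. ∎

**Proof of Theorem A.** Lemma 2.1 and Proposition 2.2 prove (c)⇒(a) and the assertions about levels. Propositions 3.1 and 4.2(1) prove (a)⇒(c).

*(b)⇒(c).* Let $W$ be a closed $\theta$-manifold of dimension $n+2$. The bundles $V$ and $TW$ have the same Pontryagin and Stiefel–Whitney classes. Hence $q[W]\in\mathbb Z$. Also $\frac14\operatorname{sign}W\in\mathbb Z$ by Lemma 5.1.

Choose an integral lift of $u$. The Euler class of $V$ reduces modulo $2$ to $w_n(W)$. By Lemma 5.2,
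$$2s_u[W]=\tfrac12\big\langle(\exp(2u)-1)\mathsf L(W),[W]\big\rangle+\langle \mathsf e(V)\,u,[W]\rangle$$
is a sum of two integers of the same parity. Thus $s_u[W]\in\mathbb Z$.

*(c)⇒(b).* Write $p=p_{\rm st}+\mathsf e c$ as in (2). Take any $G$-bundle over a closed oriented surface $\Sigma$, and pull it back to $W=\Sigma\times S^n$. With $V=TS^n$ and a stable framing of $\Sigma$, this is a $\theta$-manifold.

We have $p_{\rm st}[W]=0$, because $W$ and its $G$-bundle bound $\Sigma\times D^{n+1}$. So $p[W]=2\langle c,[\Sigma]\rangle$, and this is an integer by (c). Surfaces represent all of $H_2(BG;\mathbb Z)$. Hence $u=2c$ lies in $I^1_{\mathbb Z}(G)$.

The polynomial $q'=p-s_u$ is stable, and it satisfies (c) by the implication just proved. By Lemma 5.1, $q'$ has integer values on all classes in $\Omega^{SO}_{n+2}(BG)$ with signature divisible by $4$.

If $r$ is odd, these are all the classes, so $q'\in\Lambda_{\rm bord}$.

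If $r$ is even, give $\mathbb{CP}^r$ the trivial $G$-bundle and put $j=4q'[\mathbb{CP}^r]\in\mathbb Z$. The polynomial $q=q'-\frac j4[\mathsf L]_r$ vanishes on $\mathbb{CP}^r$ and has integer values on all classes of signature zero. Together these generate $\Omega^{SO}_{n+2}(BG)$. So $q\in\Lambda_{\rm bord}$. ∎

## 6. Proof of Theorem C

The group $\Omega^\theta_{n+1}$ is finitely generated. Its rationalization is $H_{n+1}(BH;\mathbb Q)$, which vanishes because $n+1$ is odd and $BH$ is equivalent to the classifying space of a compact Lie group. So the group is finite, and Lemma 2.1 gives the first assertion.

Take $P_0$ from Proposition 4.2. Part (1) follows from Propositions 3.1 and 4.2(2) and Theorem A.

If two levels differ by $\epsilon\in\mathrm{Hom}(\Omega^\theta_{n+1},\mathbb R/\mathbb Z)$, their holonomies on $P_0$ differ by $\epsilon(\tau(\phi))$. Since $\tau$ is onto and isomorphic prequantizations have equal holonomies, part (2) follows.

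For (3), let $\mathcal U'$ be a prequantization of $\varpi^p_{P_0}$. By (1) there is a level $h$ over $p$. Let $\mathcal U$ be its prequantization. The bundle $\mathcal U'\otimes\mathcal U^{-1}$ is flat with zero moment. As $\mathcal X$ is convex, it has a parallel section, unique up to a constant.

The group $\mathcal G$ acts on these sections through a smooth character. Its derivative vanishes because the moment does, so it factors through $\pi_0\mathcal G$. Thus the holonomies of $\mathcal U'$ and $\mathcal U$ differ by a homomorphism $\delta:(\pi_0\mathcal G)^{\rm ab}\to\mathbb R/\mathbb Z$, and the bundles are isomorphic if $\delta=0$. Replacing $h$ by $h+\delta\circ\tau^{-1}$ makes the difference zero. ∎

## 7. Proof of Theorem B

### 7.1. Parts (1) and (2)

If $p\in I^r(G)\cap\Lambda_{\rm bord}$, then Theorem A and Proposition 2.2 give prequantizations over $\mathcal A_P$.

Conversely, prequantizations over $\mathcal A_P$ pull back to $\mathcal X$, so $p$ has the form (b). Uniqueness in (2) forces $u=0$. If $r$ is odd, then $[\mathsf L]_r=0$. If $r$ is even, evaluation on $\mathbb{CP}^r$ with the trivial bundle gives $0=q[\mathbb{CP}^r]+j/4$, so $4\mid j$. In both cases $p\in\Lambda_{\rm bord}$. This proves (1).

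Under either hypothesis of (2), the map $\Omega^{SO}_{n+2}(BG)\to H_{n+2}(BG;\mathbb Z)$ is onto. In degrees at most $6$ this is Thom's theorem [T]; see also [STZ, §3]. For spaces of finite type without odd torsion it is due to Conner–Floyd [CF, §15]. Part (2) follows.

### 7.2. Part (3)

Let $r\ge4$. Write $\beta$ for the mod $3$ Bockstein and $\mathcal P^1$ for the first mod $3$ Steenrod power. We construct a compact Lie group $G$, polynomials $a_1,\dots,a_r\in I^1_{\mathbb Z}(G)$ with integral lifts denoted by the same letters, and a class $\bar y\in H^{2r-5}(BG;\mathbb F_3)$ such that
$$a_1\cdots a_r\equiv\mathcal P^1\beta\bar y\pmod3,\tag{7}$$
$$\langle a_1\cdots a_r,z\rangle\not\equiv0\pmod3\quad\text{for some }z\in H_{2r}(BG;\mathbb Z).\tag{8}$$

These two properties suffice. On a closed oriented $2r$-manifold $W$ mapping to $BG$, the mod $3$ Wu formula gives
$$\langle\mathcal P^1\beta\bar y,[W]\rangle=\pm\langle p_1(W)\,\beta\bar y,[W]\rangle=\pm\langle\beta(p_1(W)\,\bar y),[W]\rangle=0 .$$
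This is Thom's obstruction, in the form used in [STZ]. By (7), the polynomial $p=\frac13a_1\cdots a_r$ lies in $\Lambda_{\rm bord}$. By (8), it does not lie in $I^r_{\mathbb Z}(G)$. Part (1) then gives the result.

Below, a *pseudomanifold* means a finite, pure, coherently oriented simplicial or cubical complex in which every codimension-one cell lies in exactly two top cells. We also require that any two top cells be joined by a chain of top cells meeting along codimension-one cells. Its top cohomology with $\mathbb F_3$-coefficients is then $\mathbb F_3$, detected on the fundamental class.

**Step 1: Thom's cycle.** Let $x_1,x_2$ be the standard basis of $H^1(B(\mathbb Z/3)^2;\mathbb F_3)$, and put $b_i=\beta x_i$. Then
$$\beta\mathcal P^1\beta(x_1x_2)=b_1^3b_2-b_1b_2^3\ne0 .$$
Choose a mod $3$ homology class on which this is nonzero. Its integral Bockstein is an integral class of degree $7$ on which $\mathcal P^1\beta(x_1x_2)$ is nonzero. Suspend both classes $2r-8$ times.

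Every integral homology class is a sum of images of fundamental classes of pseudomanifolds. Indeed, one glues the simplices of a singular cycle in pairs along cancelling faces, and subdivides. We therefore obtain a simplicial pseudomanifold $K$ of dimension $2r-1$ and a class $y_0\in H^{2r-6}(K;\mathbb F_3)$ with
$$\langle\mathcal P^1\beta y_0,[K]\rangle\ne0 .$$

Let $O\cong S^{2r-1}$ be the boundary of the $2r$-dimensional cross-polytope. It has $4r$ vertices. Collapsing the complement of an open top simplex gives a degree-one map $K\to O$. After repeated barycentric subdivision, we may assume that $K$ is a flag complex and that this map is homotopic to a simplicial map $\psi:K\to O$.

**Step 2: an aspherical pseudomanifold.** We use the reflection construction of Davis [D, §1.2]. Let $S$ be the vertex set of $K$, and put
$$Z=Z_K=\big\{t\in[-1,1]^S:\ \{v:|t_v|<1\}\text{ is empty or a simplex of }K\big\}.$$
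This is a connected cube complex in which every vertex link is $K$. Since $K$ is flag, $Z$ is aspherical. Its fundamental group $\pi$ has finite index in the right-angled Coxeter group of $K$.

A top cube is specified by a top simplex $\sigma$ of $K$ and signs $\epsilon_v=t_v$ for $v\notin\sigma$. If $\sigma=(v_1,\dots,v_{2r})$ is positively oriented, orient the cube by
$$\Big(\prod_{v\notin\sigma}\epsilon_v\Big)\,dt_{v_1}\wedge\dots\wedge dt_{v_{2r}}.\tag{9}$$
The two top cubes containing a codimension-one cube induce opposite orientations on it. Since $Z$ is connected and its vertex links are pseudomanifolds, $Z$ is a pseudomanifold of dimension $2r$.

Collapsing the complement of a small cone neighbourhood of a vertex gives a map from $Z$ to the suspension of $K$, of degree $\pm1$. Pulling back the suspension of $y_0$ gives
$$y\in H^{2r-5}(Z;\mathbb F_3),\qquad\mathcal P^1\beta y\ne0 .$$

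Next, $Z_O$ is a product of $2r$ boundaries of squares, so it is a torus $T^{2r}$. Define
$$\Psi:Z_K\to Z_O,\qquad\Psi(t)_w=\prod_{\psi(v)=w}t_v .$$
We claim that $\deg\Psi=2^{|S|-4r}$.

Fix a top simplex $\sigma'$ of $O$ and an interior point of the cube over $\sigma'$ with all signs $+1$. Its preimages lie in the cubes $(\sigma,\epsilon)$ satisfying
$$\psi(\sigma)=\sigma',\qquad\prod_{\psi(v)=w}\epsilon_v=1\quad\text{for all }w\notin\sigma',$$
with exactly one preimage in each such cube. The $2r$ sign conditions involve disjoint sets of vertices. These sets are nonempty because $\psi$ has nonzero degree. So each such $\sigma$ contributes $2^{|S|-4r}$ preimages.

At each preimage, the Jacobian in the coordinates $t_v\mapsto t_{\psi(v)}$, $v\in\sigma$, is the product of the $\epsilon_v$ with $v\notin\sigma$ and $\psi(v)\in\sigma'$. By the sign conditions, this equals $\prod_{v\notin\sigma}\epsilon_v$. By (9), the local degree is therefore that of $\psi$ on $\sigma$. Since $\deg\psi=1$, the claim follows.

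Write $T^{2r}=(T^2)^r$, and pull back the generators of $H^2$ of the factors. We get classes $u_1,\dots,u_r\in H^2(Z;\mathbb Z)$ with
$$\langle u_1\cdots u_r,[Z]\rangle=\pm2^{|S|-4r}.\tag{10}$$
Since $H^{2r}(Z;\mathbb F_3)=\mathbb F_3$, after possibly replacing $y$ by $-y$ we have
$$u_1\cdots u_r\equiv\mathcal P^1\beta y\pmod3.\tag{11}$$

**Step 3: passage to a finite group.** The group $\pi$ is virtually compact special in the sense of Haglund–Wise [HW]. Such groups are good in the sense of Serre [S]. In particular, the natural map
$$\operatorname{colim}_QH^*(BQ;\mathbb F_3)\longrightarrow H^*(B\pi;\mathbb F_3)=H^*(Z;\mathbb F_3)$$
is an isomorphism, where $Q$ runs over the finite quotients of $\pi$.

By surjectivity, $y$ and the mod $3$ reductions of the $u_i$ come from classes $\bar y$ and $\bar u_i$ of one finite quotient $Q$. By injectivity and (11), after passing to a larger finite quotient we have
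$$\bar u_1\cdots\bar u_r=\mathcal P^1\beta\bar y\quad\text{in }H^{2r}(BQ;\mathbb F_3).\tag{12}$$

**Step 4: the compact group.** Let $\widetilde Q$ be the central extension of $Q$ by $(\mathbb Z/3)^r$ with class $(\bar u_1,\dots,\bar u_r)$. Form the central product
$$G=\big(\widetilde Q\times U(1)^r\big)\big/(\mathbb Z/3)^r,$$
identifying $(\mathbb Z/3)^r$ with the $3$-torsion of $U(1)^r$. This is a compact Lie group. The map $[g,z]\mapsto(\bar g,z^3)$ makes it a central extension of $Q\times U(1)^r$ by $(\mathbb Z/3)^r$.

Let $a_i$ be the first Chern class of the $i$-th circle factor of this quotient. It is represented by an element of $I^1_{\mathbb Z}(G)$. Choose the sign of the identification in the central product so that the extension class is $(a_i-\bar u_i)_i$, up to an overall sign. Then $BG$ is the homotopy fibre of
$$(a_i-\bar u_i)_i:\ BQ\times(\mathbb{CP}^\infty)^r\longrightarrow K\big((\mathbb Z/3)^r,2\big).$$

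On $BG$ we thus have $a_i\equiv\bar u_i\pmod 3$, and (12) gives (7).

The quotient map $\pi\to Q$ and the classes $u_i$ define a map $Z\to BQ\times(\mathbb{CP}^\infty)^r$. It pulls each $a_i-\bar u_i$ back to zero, so it lifts to $BG$. By (10), the image of $[Z]$ satisfies (8). This completes the proof of Theorem B. ∎

## References

[AD] M. F. Atiyah and J. L. Dupont, *Vector fields with finite singularities*, Acta Math. 128 (1972).

[AK] J. C. Alexander and S. M. Kahn, *Characteristic number obstructions to fibering oriented and complex manifolds over surfaces*, Topology 19 (1980).

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[CS] J. Cheeger and J. Simons, *Differential characters and geometric invariants*, in Lecture Notes in Math. 1167, Springer, 1985.

[D] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

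[ER] J. Ebert and O. Randal-Williams, *Stable cohomology of the universal Picard varieties and the extended mapping class group*, Doc. Math. 17 (2012).

[F] D. S. Freed, *Short-range entanglement and invertible field theories*, arXiv:1406.7278.

[FH] D. S. Freed and M. J. Hopkins, *Reflection positivity and invertible topological phases*, arXiv:1604.06527.

[FP] R. Ferreiro Pérez, *Equivariant differential characters and Chern–Simons bundles*, arXiv:1907.00292.

[FP0] R. Ferreiro Pérez, *Equivariant prequantization bundles on the space of connections and characteristic classes*, arXiv:1703.05832.

[GR1] S. Galatius and O. Randal-Williams, *Detecting and realising characteristic classes of manifold bundles*, arXiv:1304.5571.

[GR2] S. Galatius and O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds. II*, Ann. of Math. 186 (2017); arXiv:1601.00232.

[HKR] I. Hambleton, A. Korzeniewski and A. Ranicki, *The signature of a fibre bundle is multiplicative mod 4*, Geom. Topol. 11 (2007).

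[HW] F. Haglund and D. T. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[K] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999).

[KR] M. Krannich and J. Reinhold, *Characteristic numbers of manifold bundles over surfaces with highly connected fibers*, arXiv:1807.11539.

[M] W. Meyer, *Die Signatur von lokalen Koeffizientensystemen und Faserbündeln*, Bonner Math. Schriften 53 (1972).

[RSW] T. R. Ramadas, I. M. Singer and J. Weitsman, *Some comments on Chern–Simons gauge theory*, Comm. Math. Phys. 126 (1989).

[S] K. Schreve, *The strong Atiyah conjecture for virtually cocompact special groups*, Math. Ann. 359 (2014); arXiv:1305.1071.

[STZ] S. Saito, Y. Tachikawa and Y. Zhang, *Bosonic SPT and invertible phases and its relation to Steenrod's problem*, arXiv:2607.14662.

[T] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954).

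[Th] E. Thomas, *Vector fields on manifolds*, Bull. Amer. Math. Soc. 75 (1969), 643–683.

[YY] M. Yamashita and K. Yonekura, *Differential models for the Anderson dual to bordism theories and invertible QFT's, I*, arXiv:2106.09270.
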